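\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\title{Collapse of two-dimensional Log gases at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study particles on the sphere with logarithmic interaction, arbitrary real couplings and a short-distance cutoff. Andreasson and Svensson found the two critical temperatures of the gas without cutoff and described its collapse there. We treat every real inverse temperature. As the cutoff is removed, the partition function has a complete asymptotic expansion and the Gibbs measure converges to a mixture of Log gases of clusters. The leading term and the clusters are determined by an optimization problem over set partitions. For Coulomb gases with finitely many species at positive temperature, the resulting formula for the free energy holds up to a bounded error per particle, uniformly in the number of particles. For the two-component plasma the optimization problem is solved by Euclid's algorithm. In particular, an irrational ratio of charges leads to infinitely many critical temperatures in the limit of a large dilute system.
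\end{abstract}

\maketitle

\section{Introduction}

Let $p_1,\dots,p_N$, $N\geq2$, be particles on the unit sphere $\Sp$, with real couplings $c(i,j)=c(j,i)$. Write $d$ for the chordal distance and $V$ for the rotation invariant probability measure. Given a cutoff $\eps>0$, put $d_\eps=(d^2+\eps^2)^{1/2}$. The Log gas at inverse temperature $\beta\in\R$ has Boltzmann weight, partition function and Gibbs measure
\[
 B_\eps=\prod_{i<j}d_\eps(p_i,p_j)^{2\beta c(i,j)},\qquad
 \cZ_\eps=\int_{(\Sp)^N}B_\eps\,\dd V^{\otimes N},\qquad
 \mu_\eps=\frac{B_\eps}{\cZ_\eps}\,V^{\otimes N}.
\]
The couplings $c(i,j)=k_ik_j$ describe a plasma with charges $k_i$, and also Onsager's point vortices, for which negative $\beta$ is relevant.

For $S\subseteq[N]=\{1,\dots,N\}$ let $c(S)=\sum_{i<j\in S}c(i,j)$. Andreasson and Svensson \cite[Theorem 1.3]{AS} proved that $\cZ_0$ is finite exactly when $\beta c(S)+|S|-1>0$ for all $S$ with $|S|\geq2$. This condition defines an interval $(\beta^-,\beta^+)$. At a finite endpoint they determined the support of the limiting Gibbs measure and the order $\kappa^\pm$ of the pole of $\cZ_0$ \cite[Theorems 1.5 and 1.6]{AS}. In discussing the two-component plasma, they asked for the asymptotics of a regularized gas past the critical temperature, and whether their optimization problem has a role there. The closest results in that range are due to Boursier and Serfaty \cite{BS1,BS2} and concern the neutral plasma with charges $\pm1$.

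We extend the theorems of \cite{AS} to all $\beta\in\R$, for all couplings. Subsets have to be replaced by partitions.

\begin{problem}\label{prob}
Over all partitions $P$ of $[N]$ into nonempty blocks, find
\[
 \Lambda=\max_P F(P),\qquad F(P)=\sum_{S\in P}\big(-\beta c(S)-|S|+1\big).
\]
\end{problem}

We call the maximizers \emph{optimal}, and write $P<P'$ if $P$ strictly refines $P'$. Let $\kappa$ be the largest integer for which there is a chain $P_0<\dots<P_\kappa$ of optimal partitions, and let $\cN$ be the set of last members $P_\kappa$ of such chains.

\begin{theorem}\label{thm:1}
For all real couplings and all $\beta\in\R$ there is a constant $A\in(0,\infty)$ such that
\[
 \cZ_\eps=(A+o(1))\,\eps^{-2\Lambda}\Big(\log\frac1\eps\Big)^{\kappa}\qquad\text{as }\eps\to0.
\]
Moreover, $\cZ_\eps$ has a complete asymptotic expansion $\sum_\alpha\eps^{-2\alpha}q_\alpha(\log\frac1\eps)$. Here $\alpha$ runs through the numbers $F(P)-j$, with $P$ a partition and $j\in\mathbb Z_{\geq0}$, and the $q_\alpha$ are polynomials of degree less than $N$.
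\end{theorem}

The same definitions apply to the subsystem formed by a nonempty $S\subseteq[N]$. We denote its constants by $\Lambda(S)$, $\kappa(S)$, $A_S$; for a singleton they are $0,0,1$. For a partition $P$, let $W_P\cong(\Sp)^P$ be the set of configurations with $p_i=p_j$ whenever $i,j$ lie in the same block. The \emph{contracted gas} has one particle for each block, couplings $c(S,S')=\sum_{i\in S,j\in S'}c(i,j)$, and no cutoff. Let $\cZ_P$ be its partition function at $\beta$. If this is finite, let $\mu_P$ be its Gibbs measure, viewed as a measure on $W_P$.

\begin{theorem}\label{thm:2}
For $P\in\cN$ the number $A_P=\cZ_P\prod_{S\in P}A_S$ is finite and positive. We have $A=\sum_{P\in\cN}A_P$, and
\[
 \mu_\eps\longrightarrow\sum_{P\in\cN}\frac{A_P}{A}\,\mu_P\qquad\text{weakly as }\eps\to0.
\]
In particular, the support of the limit is $\bigcup_{P\in\cN}W_P$.
\end{theorem}

The interval $(\beta^-,\beta^+)$ is the range in which the partition into singletons is the only optimal one. At $\beta^\pm$ we have $\Lambda=0$, and the non-singleton blocks of a chain of optimal partitions form a nest in the sense of \cite{AS}. Thus $\kappa=\kappa^\pm$ there, and the support in Theorem \ref{thm:2} is the one found in \cite{AS}.

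So far $N$ has been fixed. For a gas of positive density one has to let $N\to\infty$ while $\eps$ is a small but fixed multiple of the interparticle distance. Our third result shows that Problem \ref{prob} governs this regime as well. Put
\[
 R=N^{-1/2},\qquad L=\log(R/\eps),\qquad I_\eps=\iint\log d_\eps\,\dd V\dd V.
\]
Given a configuration and $s>0$, let $P_s$ be the partition into connected components of the graph which joins $i$ and $j$ when $d(p_i,p_j)\leq s$. Let $\Delta(P)$ be the minimum, over optimal $P'$, of the number of particles outside the common blocks of $P$ and $P'$.

\begin{theorem}\label{thm:3}
Let $\beta>0$ and let $\cK$ be a finite subset of $\R$, or of any Euclidean space. There are $C,\gamma>0$, depending only on $\beta$ and $\cK$, with the following property. Let $c(i,j)=k_i\cdot k_j$ with $k_1,\dots,k_N\in\cK$, and set
\[
 \cM=\beta\Big|\sum_ik_i\Big|^2I_\eps+\frac\beta2\sum_i|k_i|^2\log N.
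\]
Then, for all $N\geq2$ and all $\eps$ with $L\geq1$,
\begin{equation}\label{eq:uniform}
 \big|\log\cZ_\eps-\cM-2\Lambda L-\kappa\log L\big|\leq CN
\end{equation}
and
\begin{equation}\label{eq:moment}
 \int\exp\Big(\gamma\int_\eps^R\Delta(P_s)\frac{\dd s}{s}\Big)\dd\mu_\eps\leq e^{CN}.
\end{equation}
\end{theorem}

No neutrality is assumed. By \eqref{eq:moment}, outside an event of probability $e^{-N}$, the clusters at a typical scale between $\eps$ and $R$ agree with an optimal partition except for a fraction $O(1/L)$ of the particles.

For the neutral planar plasma with charges $\pm1$, the free energy for $\beta<1$ was studied in \cite{Fr,GP,LSZ}. For $\beta\geq1$ the terms $2\Lambda L$ and $\kappa\log L$, and the formation of dipoles, were obtained in \cite{BS1}. In that special case \cite{BS1,BS2} also expand the term of order $N$, and the multipole transitions of \cite{BS2} concern this term. We do not identify the term of order $N$ in \eqref{eq:uniform}.

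\subsection{Comment on the proofs}
As in \cite{AS}, we identify $\Sp$ with $\mathbb{CP}^1$ and resolve singularities. We treat the cutoff as an additional complex variable, and replace the Fulton--MacPherson space by a degeneration of $(\mathbb{CP}^1)^N$ with one component for each partition. It is a relative of Ulyanov's polydiagonal compactification \cite{Ul}. The local asymptotic analysis is the classical one for fibre integrals, see Barlet \cite{Ba}, Chambert-Loir and Tschinkel \cite{CT}, and Boucksom and Jonsson \cite{BJ}.

This method gives no control in $N$. For Theorem \ref{thm:3} we write the energy at each length scale as an exact average over random partitions, and apply the inequality $F\leq\Lambda$ under the average. Averaging over decompositions of space is a familiar device for Coulomb systems in three dimensions \cite{CLY,GS}. We then integrate along a minimal spanning tree, in the spirit of the nearest neighbour graphs of \cite{GP,BS1}.

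\subsection{Applications}
\subsubsection{Positive temperature}
Take $N_1\geq1$ particles of charge $Z_1>0$ and $N_2\geq1$ particles of charge $-Z_2<0$. For the neutral gas, \cite[Theorem 1.7]{AS} shows that dipoles form at $\beta^+=1/(Z_1Z_2)$; see also \v{S}amaj \cite{Sa} for $Z_1=2Z_2$. This turns out to be the first step of a recursion.

The \emph{type} of a block is the vector that counts its particles of each species. Start from $u_0=(1,0)$, $v_0=(0,1)$, $m_0=N_1$, $n_0=N_2$. Let $a_j$ and $-b_j$ be the total charges of the types $u_j$ and $v_j$. As long as $a_j,b_j,m_j,n_j$ are all positive, put $\beta_{j+1}=1/(a_jb_j)$ and
\[
 (u_{j+1},v_{j+1};m_{j+1},n_{j+1})=
 \begin{cases}
 (u_j+v_j,\,v_j;\,m_j,\,n_j-m_j)&\text{if }m_j\leq n_j,\\
 (u_j,\,u_j+v_j;\,m_j-n_j,\,n_j)&\text{if }m_j>n_j.
 \end{cases}
\]
The recursion stops at some index $J\geq1$, and $\beta_1<\dots<\beta_J$. Set $\beta_0=0$ and $\beta_{J+1}=\infty$. A partition has \emph{shape $j$} if it consists of $m_j$ blocks of type $u_j$ and $n_j$ blocks of type $v_j$.

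\begin{theorem}\label{thm:euclid}
For the two-component plasma and $\beta>0$,
\begin{equation}\label{eq:euclid}
 \Lambda=\sum_{j=0}^{J-1}\min(m_j,n_j)\,(\beta a_jb_j-1)_+.
\end{equation}
If $\beta_j<\beta<\beta_{j+1}$ with $0\leq j\leq J$, the optimal partitions are those of shape $j$, and $\kappa=0$. If $\beta=\beta_{j+1}$ with $j<J$, they are those whose blocks have types $u_j$, $v_j$ or $u_j+v_j$. In that case $\kappa=\min(m_j,n_j)$, and $\cN$ consists of the partitions of shape $j+1$.
\end{theorem}

By Theorem \ref{thm:2} and symmetry, the limit of $\mu_\eps$ for $\beta_j\leq\beta<\beta_{j+1}$ is obtained by choosing a partition of shape $j$ uniformly, and distributing its blocks as a plasma with charges $a_j$ and $-b_j$. In the neutral case $m_ja_j=n_jb_j$, so each step subtracts the smaller of $a_j,b_j$ from the larger. This is Euclid's algorithm. For instance, charges $3$ and $-2$ form clusters of two particles at $\beta=1/6$, of three at $\beta=1/2$, and of five at $\beta=1$. When $N_1=1$, the negative particles bind one at a time, as found for counterions around a charged disc by Naji and Netz \cite{NN} and Burak and Orland \cite{BO}.

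\begin{corollary}\label{cor:cascade}
Let $(a_j,b_j)_{j\geq0}$ be the pairs of positive numbers produced from $(Z_1,Z_2)$ by the subtractive Euclidean algorithm. Let $N\to\infty$ and $L\to\infty$, at any relative speed, with $N_1/N\to Z_2/(Z_1+Z_2)$. Then, for every $\beta>0$,
\[
 \frac{\log\cZ_\eps-\cM}{2NL}\longrightarrow\sum_j\frac{\min(a_j,b_j)}{Z_1+Z_2}\,(\beta a_jb_j-1)_+.
\]
The limit has infinitely many points of non-differentiability if and only if $Z_1/Z_2$ is irrational.
\end{corollary}

\subsubsection{Negative temperature}
For vortices with arbitrary vorticities and any $\beta<0$, at most two clusters form. One consists of the strongest positive vortices and the other of the strongest negative ones, see Proposition \ref{prop:negative}. The corresponding result \cite[Corollary 6.3]{AS} concerns $\beta=\beta^-$, and assumes that vorticities of equal sign differ by a factor less than $3/2$.

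\subsection{Other geometries and cutoffs}
The proof of Theorem \ref{thm:1} applies without change on a compact Riemann surface with a smooth volume form, provided that $d^2$ is smooth and positive off the diagonal and is locally $|z-w|^2$ times a smooth positive function near it. The leading term in Theorem \ref{thm:1}, and Theorem \ref{thm:2}, also hold for $d_\eps=\eps\chi(d/\eps)$, where $\chi$ is continuous and positive on $[0,\infty)$ and $\chi(r)/r\to1$ at infinity. Indeed, $d/\eps$ extends continuously, with values in $[0,\infty]$, to the resolution used below, so the function $H$ in \eqref{eq:local} remains continuous and positive. Theorem \ref{thm:3} is proved for the cutoff $(d^2+\eps^2)^{1/2}$ on the sphere.

\subsection{Outline of the paper}
Section \ref{sec:prelim} introduces the degeneration and the random partitions. Theorems \ref{thm:1} and \ref{thm:2} are proved in Section \ref{sec:fixed}, and Theorem \ref{thm:3} in Section \ref{sec:uniform}. The applications are proved in Section \ref{sec:appl}. Section \ref{sec:other} comments on the complexity of Problem \ref{prob}.

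\section{Preliminaries}\label{sec:prelim}

\subsection{Optimal partitions}
We write $|P|$ for the number of blocks of $P$, and $i\sim_Pj$ if $i$ and $j$ share a block. A set $S$ is \emph{bound} if the one-block partition $\{S\}$ is optimal for the subsystem $S$.

\begin{lemma}\label{lem:add}
Let $P$ be optimal.
\begin{enumerate}
\item[(a)] If $U$ is a union of blocks of $P$, then $P|_U$ is optimal for $U$, and replacing it by any optimal partition of $U$ gives an optimal partition of $[N]$. In particular, the blocks of $P$ are bound and $\Lambda=\sum_{S\in P}\Lambda(S)$.
\item[(b)] We have $\sum_{S\in P}\kappa(S)\leq\kappa$, with equality if and only if $P\in\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $F$ is a sum over blocks. It shows that the poset of optimal refinements of $P$ is the product of the posets of optimal partitions of its blocks. Hence the longest chain of optimal partitions ending at $P$ has length $\sum_S\kappa(S)$.
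\end{proof}

\subsection{A degeneration of the configuration space}
Let $X=(\mathbb{CP}^1)^N\times\C$, with coordinate $t$ on the last factor. Let $\mathcal I_{ij}$ be the ideal sheaf of $\{p_i=p_j,\ t=0\}$.

\begin{lemma}\label{lem:model}
There are a smooth variety $Y$ and a proper map $\pi\colon Y\to X$, an isomorphism over $t\neq0$, such that $\pi^{-1}\{t=0\}$ is a simple normal crossings divisor with one component $E_P$ for each partition $P$. A family of components has nonempty intersection if and only if the partitions form a chain. Moreover,
\[
 \mathrm{Div}(\pi^*t)=\sum_PE_P,\qquad
 \mathcal I_{ij}\mathcal O_Y=\mathcal O_Y\Big(-\sum_{P:\,i\sim_Pj}E_P\Big),\qquad
 K_{Y/X}=\sum_P(N-|P|)E_P.
\]
\end{lemma}

\begin{proof}
We use \cite[Theorems 1.2 and 1.3]{Li}, with the whole arrangement as building set. In this case they say the following. Take a finite family of smooth proper subvarieties of a smooth variety, closed under scheme-theoretic intersection, and blow up their successive transforms in order of increasing dimension. The result is smooth and equals the blowup of the product of their ideals. Each member gives a smooth divisor, these divisors make up the preimage of the family and meet transversally, and they intersect exactly when the members form a chain.

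Apply this to the subvarieties $W_P\times\{0\}$. Each $\mathcal I_{ij}$ is the ideal of one of them, so it becomes invertible. A general point of $W_P\times\{0\}$ lies on no earlier centre. Therefore the order of a pulled back function along $E_P$ is its order of vanishing along $W_P\times\{0\}$, and the Jacobian of $\pi$ vanishes along $E_P$ to order $\mathrm{codim}(W_P\times\{0\})-1=N-|P|$. The three formulas follow.
\end{proof}

\subsection{Random partitions}
A function on partitions is \emph{$K$-Lipschitz} if it changes by at most $K$ when two blocks are merged. We will use that a cap of chordal radius $r\leq2$ has measure $r^2/4$.

\begin{lemma}\label{lem:random}
Let $0<\eps<1$. For every configuration there are random partitions $\Pi_s$, $s>0$, such that
\begin{equation}\label{eq:pair}
 \mathbb P(i\sim_{\Pi_s}j)=e^{-d_\eps(p_i,p_j)/s}\qquad(i\neq j),
\end{equation}
and such that, with an absolute constant $C_0$, every $K$-Lipschitz function $f$ satisfies
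\[
 \int_\eps^1\mathbb E\,|f(\Pi_s)-f(P_s)|\,\frac{\dd s}s\leq C_0KN.
\]
\end{lemma}

\begin{proof}
Let $\mathbf e_1,\dots,\mathbf e_N$ be the standard basis of $\R^N$. The points $(p_i,\eps\mathbf e_i/\sqrt2)\in\R^{3+N}$ have mutual distances $d_\eps(p_i,p_j)$. Take an isometry invariant Poisson process of hyperplanes, normalized so that a segment of length $r$ meets $r/s$ hyperplanes on average. Put two indices in the same block of $\Pi_s$ if no hyperplane separates the corresponding points. This gives \eqref{eq:pair}.

Let $T_0$ be a minimal spanning tree for the distances $d(p_i,p_j)$, with edge lengths $d_e$. The blocks of $P_s$ are the components of the forest $\{e\in T_0:d_e\leq s\}$. Choose a representative $i_S$ in each block $S$. Let $X_s$ be the number of edges of this forest whose endpoints are separated by $\Pi_s$. Let $Y_s$ be the number of pairs of representatives that share a block of $\Pi_s$.

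Deleting the $X_s$ edges gives a common refinement of $P_s$ and $\Pi_s$ with $|P_s|+X_s$ blocks. Also $|\Pi_s|\geq|P_s|-Y_s$. Hence
\[
 |f(\Pi_s)-f(P_s)|\leq K(2X_s+Y_s).
\]
By \eqref{eq:pair}, $\mathbb EX_s\leq\sum_{d_e\leq s}(d_e+\eps)/s$, so $\int_\eps^1\mathbb EX_s\,\dd s/s\leq2N$.

If $P_s$ has one block, then $Y_s=0$. Otherwise, let $g_S>s$ be the distance from the block $S$ to the remaining particles. It is the length of an edge of $T_0$ with exactly one endpoint in $S$, so each edge arises from at most two blocks. The representatives are $s$-separated, and therefore at most $(1+2r/s)^2$ of them lie within distance $r$ of a given point. It follows that
\[
 \mathbb EY_s\leq\sum_Se^{-g_S/2s}\sum_{S'\neq S}e^{-d(p_{i_S},p_{i_{S'}})/2s}
 \leq C\sum_{e\in T_0:\,d_e>s}e^{-d_e/2s}
\]
with $C$ absolute. Each edge contributes at most $C\int_{1/2}^\infty e^{-u}\,\dd u/u$ to $\int\mathbb EY_s\,\dd s/s$.
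\end{proof}

\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:fixed}

We prove the two theorems together, in four steps. Put $\lambda=\log(1/\eps)$, and for a continuous function $\xi$ on $(\Sp)^N$ let $\cZ_\eps^\xi=\int\xi B_\eps\,\dd V^{\otimes N}$.

\medskip\noindent\textbf{Step 1: The local form of the integral.}
Let $Y$ be as in Lemma \ref{lem:model}. Consider a point lying on $E_{P_0},\dots,E_{P_m}$ and on no other component; then $m<N$. Around it, choose a chart that meets no other component, with coordinates $(x_0,\dots,x_m,y)$ such that $E_{P_l}=\{x_l=0\}$, $|x_l|<1$ and $t=x_0\cdots x_m$.

Near the diagonal, $d(p_i,p_j)^2$ is $|z_i-z_j|^2$ times a smooth positive function, and $z_i-z_j$ and $t$ generate $\mathcal I_{ij}$. By Lemma \ref{lem:model}, the pullback of $d(p_i,p_j)^2+|t|^2$ is therefore $\prod_{l:\,i\sim_{P_l}j}|x_l|^2$ times a smooth positive function. Including the Jacobian, we obtain
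\begin{equation}\label{eq:local}
 \pi^*\Big(B_{|t|}\,\dd V^{\otimes N}\frac{\dd^2t}{|t|^2}\Big)
 =H(x,y)\prod_{l=0}^m|x_l|^{-2F(P_l)}\frac{\dd^2x_l}{|x_l|^2}\;\dd y,
\end{equation}
where $H$ is smooth and positive and $\dd y$ is Lebesgue measure.

Cover the compact set $\pi^{-1}\{t=0\}$ by finitely many such charts, and take a smooth partition of unity near it, subordinate to the cover. Write $|x_l|=e^{-s_l}$ and disintegrate \eqref{eq:local} with respect to $|t|$. For small $\eps$, this expresses $\cZ_\eps^\xi$ as a finite sum of integrals
\begin{equation}\label{eq:simplex}
 J(\lambda)=\int_{s_l\geq0,\ s_0+\dots+s_m=\lambda}e^{2\sum_lF(P_l)s_l}\,\psi(e^{-2s_0},\dots,e^{-2s_m})\,\dd s_1\cdots\dd s_m.
\end{equation}
Up to a positive constant, $\psi(|x_0|^2,\dots,|x_m|^2)$ is the integral of $\theta H\pi^*\xi$ over $y$ and the arguments of the $x_l$, where $\theta$ belongs to the partition of unity. It is continuous with compact support in $[0,1)^{m+1}$.

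\medskip\noindent\textbf{Step 2: The leading term.}
Put $g_l=\Lambda-F(P_l)\geq0$ and $O=\{l:g_l=0\}$. The $P_l$ form a chain, so $|O|\leq\kappa+1$. Multiplication by $\eps^{2\Lambda}$ turns the exponential in \eqref{eq:simplex} into $\exp(-2\sum_{l\notin O}g_ls_l)$.

If $O$ is empty, the result is exponentially small in $\lambda$. Otherwise, fix the $s_l$ with $l\notin O$. The other variables range over a simplex of volume
\[
 \Big(\lambda-\sum_{l\notin O}s_l\Big)^{|O|-1}\Big/(|O|-1)!,
\]
and they all exceed $\sqrt\lambda$ except on a fraction $o(1)$ of it. By dominated convergence, $\eps^{2\Lambda}\lambda^{-\kappa}J(\lambda)$ tends to $0$ if $|O|\leq\kappa$. If $|O|=\kappa+1$, it tends to
\begin{equation}\label{eq:limit}
 \frac1{\kappa!}\int\psi(r)\prod_{l\notin O}e^{-2g_ls_l}\,\dd s_l,
\end{equation}
where the integral is over $s_l\geq0$, with $r_l=0$ for $l\in O$ and $r_l=e^{-2s_l}$ otherwise.

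Thus $\eps^{2\Lambda}\lambda^{-\kappa}B_\eps V^{\otimes N}$ converges weakly to a finite measure $\nu$. Its mass $A$ is positive, since $H>0$ and the components belonging to a longest chain of optimal partitions intersect. This proves the first statement of Theorem \ref{thm:1}, and shows that $\mu_\eps\to\nu/A$.

Let $W_P^\circ\subseteq W_P$ be the set where different blocks occupy different points. The measure on $Y$ given by \eqref{eq:limit} is carried by points that lie on the $E_{P_l}$, $l\in O$, and on no other component. At such a point, the formula for $\mathcal I_{ij}\mathcal O_Y$ shows that $p_i=p_j$ if and only if $i\sim_Pj$, where $P\in\cN$ is the coarsest of these partitions. Hence $\nu$ is carried by the disjoint union of the $W_P^\circ$, $P\in\cN$.

\medskip\noindent\textbf{Step 3: The complete expansion.}
Take $\xi=1$. Then $\psi$ is smooth, because a smooth function that is invariant under rotation of each $x_l$ is a smooth function of the $|x_l|^2$. For large $\mathrm{Re}\,\zeta$,
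\[
 \int_0^\infty e^{-2\zeta\lambda}J(\lambda)\,\dd\lambda
 =2^{-m-1}\int_{[0,1]^{m+1}}\psi(r)\prod_{l=0}^mr_l^{\zeta-F(P_l)-1}\,\dd r.
\]
Repeated integration by parts continues the right-hand side meromorphically to $\C$. Its poles lie in $\bigcup_l(F(P_l)-\mathbb Z_{\geq0})$ and have order at most $m+1\leq N$. In vertical strips it decays faster than any power of $|\mathrm{Im}\,\zeta|$. Inverting the Laplace transform and moving the contour to the left gives the expansion.

\medskip\noindent\textbf{Step 4: The limit measure.}
Let $P\in\cN$ and $S\in P$. Since $S$ is bound, every longest chain of optimal partitions of $S$ ends at $\{S\}$. Let $B_{S,\eps}$ be the Boltzmann weight of the subsystem $S$. By Step 2, $\eps^{2\Lambda(S)}\lambda^{-\kappa(S)}B_{S,\eps}V^{\otimes S}$ converges to a measure of mass $A_S$ on the diagonal of $(\Sp)^S$. By rotation invariance this measure is $A_SV$.

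Lemma \ref{lem:add} now shows that $\eps^{2\Lambda}\lambda^{-\kappa}\prod_{S\in P}B_{S,\eps}\,V^{\otimes N}$ converges to $(\prod_SA_S)V^{\otimes P}$ on $W_P$. On the open set where particles from different blocks are distinct, the remaining factors of $B_\eps$ converge locally uniformly. On $W_P^\circ$ their limit is the Boltzmann weight $B_P$ of the contracted gas. Therefore
\[
 \nu|_{W_P^\circ}=\Big(\prod_{S\in P}A_S\Big)B_P\,V^{\otimes P}.
\]
As $\nu$ is finite, so is $\cZ_P$. Summing over $P\in\cN$ proves Theorem \ref{thm:2}.\qed

\section{Bounds uniform in the number of particles}\label{sec:uniform}

In this section we prove Theorem \ref{thm:3}. Constants depend only on $\beta$ and $\cK$ unless stated otherwise, and $C$ may change from line to line.

\subsection{Stability of the optimization problem}
The type of a set $S$ is the vector $v\in\mathbb Z_{\geq0}^{\cK}\setminus\{0\}$ that counts its particles of each charge. Put
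\[
 |v|=\sum_kv_k,\qquad Q(v)=\sum_kv_kk,\qquad w(v)=1-\frac\beta2|Q(v)|^2.
\]
We apply functions of types to sets as well. Since $2c(S)=|Q(S)|^2-\sum_{i\in S}|k_i|^2$,
\begin{equation}\label{eq:Fw}
 F(P)=\sum_{S\in P}w(S)+\frac\beta2\sum_i|k_i|^2-N.
\end{equation}
Recall Dickson's lemma: every infinite sequence in $\mathbb Z_{\geq0}^n$ has a coordinatewise nondecreasing subsequence.

\begin{lemma}\label{lem:finite}
The set $\cT$ of types of bound sets is finite.
\end{lemma}

\begin{proof}
If a bound type is a sum of two types $u,u'$, then $w(u+u')\geq w(u)+w(u')$, that is,
\begin{equation}\label{eq:split}
 \beta\,Q(u)\cdot Q(u')\leq-1.
\end{equation}
A bound type $v$ with $|v|>|\cK|$ splits with $u'-u\in\{0,1\}^{\cK}$. Then
\[
 |Q(v)|^2=|Q(u')-Q(u)|^2+4Q(u)\cdot Q(u')\leq C,
\]
so $Q$ is bounded on $\cT$. If $\cT$ were infinite, it would contain distinct types $v_1\leq v_2\leq\cdots$ with $Q(v_n)$ convergent. The splitting $v_{n+1}=v_n+(v_{n+1}-v_n)$ would contradict \eqref{eq:split} for large $n$.
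\end{proof}

Let $M=\max_{v\in\cT}|v|$, and let $\mathbf n$ be the type of $[N]$. Consider the polyhedron of linear forms $\ell$ on $\R^{\cK}$ with $\ell\geq w$ on $\cT$. Since $\cT$ contains the unit vectors, $\ell(\mathbf n)$ attains its minimum over the polyhedron at a vertex. Fix such a vertex $\ell$. There are finitely many vertices, so constants may depend on $\ell$.

Put $\sigma=\ell-w$ and $\sigma(P)=\sum_{S\in P}\sigma(S)$. Comparing a set with one of its optimal partitions, whose blocks are bound, shows that $\sigma(v)\geq0$ for every type $v$. Call $S$ \emph{tight} if $\sigma(S)=0$. By \eqref{eq:Fw}, the optimal partitions of any set are those that minimize $\sigma$. Hence a partition of a set into tight blocks is optimal for that set, and in particular tight sets are bound.

Let $D(P)$ be the number of particles in non-tight blocks of $P$. Define $G(P)=0$ if $P$ is optimal, and $G(P)=D(P)$ otherwise.

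\begin{lemma}\label{lem:gap}
There are $\delta,C>0$ such that $G$ is $C$-Lipschitz and, for every $P$,
\[
 F(P)\leq\Lambda-\delta G(P),\qquad\Delta(P)\leq CG(P).
\]
\end{lemma}

\begin{proof}
We first show that $\sigma$ grows linearly. Let $x\geq0$ be a nonzero real vector with $Q(x)=0$. By Dirichlet's approximation theorem there are integers $q\to\infty$ and types $v_q=qx+o(1)$. Then $0\leq\sigma(v_q)=q\ell(x)-1+o(1)$, so $\ell(x)>0$. By compactness of the unit simplex and homogeneity, $\ell(v)+C|Q(v)|\geq\alpha|v|$ for some $\alpha>0$. Consequently
\[
 \sigma(v)\geq\alpha|v|-C|Q(v)|+\tfrac\beta2|Q(v)|^2-1\geq\alpha|v|-C.
\]
This has two consequences. First, $\sigma(P)\geq\alpha'D(P)$ for some $\alpha'>0$. Second, the set $\Sigma$ of finite sums of values of $\sigma$ has finitely many elements in each bounded interval.

By linear programming duality there are real $x_v\geq0$, $v\in\cT$, with $\sum x_vv=\mathbf n$ and $\sum x_vw(v)=\ell(\mathbf n)$. Only tight types can have $x_v>0$. Form $\lfloor x_v\rfloor$ blocks of type $v$, and leave the remaining particles, at most $M|\cT|$ of them, as singletons. This shows that $\sigma_0=\min_P\sigma(P)$ is at most $C$.

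If $P$ is not optimal, the property of $\Sigma$ gives $\sigma(P)\geq\sigma_0+\eta$ for a constant $\eta>0$. Hence
\[
 \Lambda-F(P)=\sigma(P)-\sigma_0\geq\frac{\eta}{\eta+C}\,\sigma(P)\geq\delta D(P).
\]
The function $D$ is $2M$-Lipschitz, and it is at most $\sigma_0/\alpha'$ on optimal partitions. Thus $|G-D|\leq C$, and $G$ is $C$-Lipschitz.

The last inequality is a proximity estimate of a kind standard in integer programming, cf.\ \cite{CGST}. We may assume that $P$ is not optimal. Break its non-tight blocks into singletons, obtaining $\widetilde P$. Choose an optimal $P'$ with as many blocks in common with $\widetilde P$ as possible. The types of the remaining blocks of $\widetilde P$ and of $P'$ give an identity
\[
 \sum_{v\in\cT}y_vv=\sum_{v\in\cT}y'_vv,\qquad y_v,y'_v\in\mathbb Z_{\geq0}.
\]
It is a sum of coordinatewise minimal nonzero identities of this form. By Dickson's lemma there are finitely many of these, so each involves at most $C$ blocks. Group the remaining blocks accordingly.

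Suppose that in some group all blocks of $\widetilde P$ are tight, and let $U$ be their union. After a charge preserving permutation that fixes the particles of the common blocks, $U$ is a union of blocks of $P'$. By Lemma \ref{lem:add}(a) we may replace $P'|_U$ by $\widetilde P|_U$, contrary to the choice of $P'$. So each group contains a non-tight block of $\widetilde P$, and there are at most $D(P)$ groups. Hence $\Delta(P)\leq D(P)+CMD(P)$.
\end{proof}

\subsection{An integral over forests}
The next lemma produces the exact power of $L$. Let $T$ be a forest on $[N]$ whose edges carry times $\tau_e\in[0,L]$. Let $P(\tau)$ be the partition into components of $\{e\in T:\tau_e\leq\tau\}$. Let $\omega$ be Lebesgue measure on $[0,L]$ plus a unit mass at $0$.

\begin{lemma}\label{lem:forest}
With $\delta$ as in Lemma \ref{lem:gap}, for all $T$ and $L\geq1$,
\[
 \int\exp\Big(-\delta\int_0^LG(P(\tau))\,\dd\tau\Big)\prod_{e\in T}\dd\omega(\tau_e)\leq C^NL^\kappa.
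\]
\end{lemma}

\begin{proof}
Fix the times. Let $\mathcal B$ consist of all singletons, all tight blocks of the partitions $P(\tau)$, and all blocks of those $P(\tau)$ that are optimal. These sets are bound, connected in $T$, and pairwise nested or disjoint. The maximal ones form a partition $P^\circ$. Call an edge of $T$ \emph{outer} if it joins different blocks of $P^\circ$. We claim that, for every $\tau$, each of the following numbers is at most $G(P(\tau))$:
\begin{enumerate}
\item[(i)] $G(P^\circ)$;
\item[(ii)] the number of $S\in P^\circ$ such that $P(\tau)|_S$ is not optimal for $S$;
\item[(iii)] the number of outer edges with $\tau_e\leq\tau$.
\end{enumerate}

For (i), suppose first that some $P(\tau')$ is optimal. The blocks of $P^\circ$ are bound and are unions of its blocks, so $P^\circ$ is optimal by Lemma \ref{lem:add}(a). If no $P(\tau')$ is optimal, every non-tight block of $P^\circ$ is a singleton lying in no tight block of $P(\tau)$. Then $G(P^\circ)\leq D(P^\circ)\leq D(P(\tau))=G(P(\tau))$.

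A set $S$ counted in (ii) is bound, so it is not contained in a block of $P(\tau)$. It is therefore a union of blocks of $P(\tau)$. These blocks are not all tight, and $P(\tau)$ is not optimal by Lemma \ref{lem:add}(a). This gives (ii).

An edge counted in (iii) lies in a block of $P(\tau)$ that is not in $\mathcal B$. That block is not tight, and $P(\tau)$ is not optimal. Since a block contains fewer edges than particles, (iii) follows.

Let $b_S$ be the Lebesgue measure of the set of $\tau$ for which $P(\tau)|_S$ is not optimal for $S$. Integrating the three bounds gives
\begin{equation}\label{eq:three}
 3\int_0^LG(P(\tau))\,\dd\tau\geq L\,G(P^\circ)+\sum_{S\in P^\circ}b_S+\sum_{e\text{ outer}}(L-\tau_e).
\end{equation}
The partition $P^\circ$ is determined by its outer edges, so there are at most $2^N$ possibilities. Fix one, insert \eqref{eq:three}, and extend the integration to all times. Since $b_S$ depends only on the edges inside $S$, the integral factorizes. Each outer edge contributes at most $1+3/\delta$.

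For a block $S$, fix which of its edges have time $0$ and the order of the other $q$ times. As $|S|\leq M$, there are at most $C$ choices. Then $P(\tau)|_S$ runs through a fixed chain $P_0<\dots<P_q=\{S\}$, and we use the durations of $P_0,\dots,P_{q-1}$ as coordinates. At most $\kappa(S)$ of these partitions are optimal, because $P_q$ is optimal. An optimal one contributes at most $L$, and any other at most $3/\delta$. So $S$ contributes at most $CL^{\kappa(S)}$.

Finally, $\kappa(S)\leq|S|$, so Lemmas \ref{lem:add}(b) and \ref{lem:gap} give
\[
 \sum_{S\in P^\circ}\kappa(S)\leq\kappa+\Delta(P^\circ)\leq\kappa+CG(P^\circ).
\]
The contribution of $P^\circ$ is thus at most $C^NL^\kappa(L^Ce^{-\delta L/3})^{G(P^\circ)}$. The expression in parentheses is bounded for $L\geq1$, and $G(P^\circ)\leq N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}
Write $Q=\sum_ik_i$ and $r_{ij}=d_\eps(p_i,p_j)$.

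\medskip\noindent\textbf{Step 1: A pointwise bound on the Boltzmann weight.}
The kernel $e^{-d_\eps/s}$ is positive definite, since $u\mapsto e^{-\sqrt u/s}$ is a positive mixture of decreasing exponentials and Gaussian kernels are positive definite. Let $g(r)=\int_0^Re^{-r/s}\,\dd s/s$. Frullani's formula shows that
\[
 h:=\log d_\eps+g(d_\eps)=g(1)+\int_R^\infty\big(e^{-1/s}-e^{-d_\eps/s}\big)\frac{\dd s}s.
\]
So $h$ is rotation invariant, and negative semidefinite on measures of total mass zero. Apply this to each coordinate of $\sum_ik_i\delta_{p_i}-QV$. Since $\iint e^{-d/s}\,\dd V\dd V\leq s^2/2$, we get
\[
 \sum_{i,j}k_i\cdot k_j\,h(p_i,p_j)\leq|Q|^2\iint h\,\dd V\dd V\leq|Q|^2\Big(I_\eps+\frac{R^2}4\Big)\leq|Q|^2I_\eps+CN.
\]
On the diagonal $h=\log\eps+g(\eps)=\log R+O(1)$. Therefore
\begin{equation}\label{eq:scales}
 \log B_\eps\leq\cM+CN-2\beta\int_0^R\sum_{i<j}c(i,j)e^{-r_{ij}/s}\,\frac{\dd s}s.
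\end{equation}
Positive definiteness also gives $-2\sum_{i<j}c(i,j)e^{-r_{ij}/s}\leq\sum_i|k_i|^2e^{-\eps/s}$. Hence the scales $s<\eps$ contribute at most $CN$ to \eqref{eq:scales}.

For the other scales, put $f(P)=\Lambda+N-|P|-\delta G(P)$. By \eqref{eq:pair} and Lemma \ref{lem:gap},
\[
 -\beta\sum_{i<j}c(i,j)e^{-r_{ij}/s}=\mathbb E\big[F(\Pi_s)+N-|\Pi_s|\big]\leq\mathbb Ef(\Pi_s).
\]
The function $f$ is $C$-Lipschitz, so Lemma \ref{lem:random} yields
\begin{equation}\label{eq:pointwise}
 \log B_\eps\leq\cM+2\Lambda L+CN+2\int_\eps^R\big(N-|P_s|-\delta G(P_s)\big)\frac{\dd s}s.
\end{equation}

\medskip\noindent\textbf{Step 2: The upper bound.}
Let $T$ be the forest of edges of length at most $R$ in a minimal spanning tree, and put $\tau_e=\log(\max(d_e,\eps)/\eps)$. Then $P_{\eps e^\tau}=P(\tau)$ for $0\leq\tau\leq L$, and
\[
 \int_\eps^R(N-|P_s|)\frac{\dd s}s=\sum_{e\in T}(L-\tau_e).
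\]
Thus the right-hand side of \eqref{eq:pointwise} depends only on $T$ and its edge lengths. To bound its integral we sum over all forests $T$, keeping only the constraints $d_e\leq R$.

Under $V^{\otimes N}$ the edge lengths of a fixed forest are independent, with law $r\,\dd r/2$. The image of $e^{2(L-\tau)}r\,\dd r/2$ on $[0,R]$ under $r\mapsto\tau$ is at most $R^2\omega=\omega/N$. Moreover $\sum_TN^{-|T|}\leq2^N$, where $|T|$ counts edges, since a forest can be encoded by giving each vertex one parent or none. Lemma \ref{lem:forest} now gives
\begin{equation}\label{eq:upper}
 \int B_\eps\exp\Big(\delta\int_\eps^RG(P_s)\frac{\dd s}s\Big)\dd V^{\otimes N}\leq C^Ne^{\cM+2\Lambda L}L^\kappa.
\end{equation}
This contains the upper bound in \eqref{eq:uniform}.

\medskip\noindent\textbf{Step 3: The lower bound.}
Fix $P\in\cN$. In each block choose a \emph{leader}, whose charge depends only on the type of the block. Let $z_S(\eps,R)$ be the integral of $B_{S,\eps}$ over the configurations of $S$ in which all particles are within distance $R$ of the leader.

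The equal-area projection centred at the leader maps caps of radius $R\leq1$ to discs of radius $R$, with bounded distortion of distances. By scaling in the plane, $z_S(\eps,R)$ is comparable to $R^{-2\Lambda(S)}z_S(e^{-L},1)$; here we use that $\Lambda(S)=-\beta c(S)-|S|+1$ for bound $S$. Apply Theorems \ref{thm:1} and \ref{thm:2} to $S$, whose Gibbs measure concentrates on the diagonal. Since $\cT$ is finite, we obtain
\begin{equation}\label{eq:z}
 z_S(\eps,R)\geq C^{-1}\eps^{-2\Lambda(S)}L^{\kappa(S)}\qquad(L\geq1).
\end{equation}

We place the blocks by stratified sampling, as in \cite{RSZ}. It is shown there that, for each $n$, the sphere can be divided into $n$ cells of equal area and diameter at most $Cn^{-1/2}$. Let $n_S$ be the number of blocks of $P$ with the same type as $S$. For each type, take such a division with one cell for each block of that type. Let $\Omega$ be the set of configurations in which each leader lies in its cell and each particle is within distance $R$ of its leader.

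By rotation invariance, the measure $\prod_SB_{S,\eps}\,V^{\otimes N}$ gives $\Omega$ the mass $\prod_Sz_S(\eps,R)/n_S$. Normalize it to a probability measure on $\Omega$, under which the blocks are independent, and let $\rho_i$ be the law of $p_i$. Before the leader is restricted to a cell, every particle has law $V$. So the laws of corresponding particles in the $n_S$ blocks of one type add up to $n_SV$. It follows that
\[
 \sum_ik_i\rho_i=QV,\qquad\rho_i\leq n_SV\quad(i\in S).
\]
For $i,j\in S$ we have $d_\eps\leq Cn_S^{-1/2}$ on the support of $\rho_i\otimes\rho_j$, because $\eps\leq R\leq n_S^{-1/2}$. Together with the density bound, this gives
\[
 \iint\log d_\eps\,\dd\rho_i\dd\rho_j=-\tfrac12\log n_S+O(1).
\]
The expectation of $\log(B_\eps/\prod_SB_{S,\eps})$ is therefore
\[
 \beta|Q|^2I_\eps-\beta\sum_{S\in P}\sum_{i,j\in S}k_i\cdot k_j\iint\log d_\eps\,\dd\rho_i\dd\rho_j
 =\beta|Q|^2I_\eps+\frac\beta2\sum_{S\in P}|Q(S)|^2\log n_S+O(N).
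\]
By Jensen's inequality, \eqref{eq:z} and Lemma \ref{lem:add},
\begin{equation}\label{eq:omega}
 \log\int_\Omega B_\eps\,\dd V^{\otimes N}\geq\beta|Q|^2I_\eps+2\Lambda\log\frac1\eps+\kappa\log L-\sum_{S\in P}w(S)\log n_S-CN.
\end{equation}
We may replace $\log n_S$ by $\log N$ here, since $\cT$ is finite and $n\log(N/n)\leq N$.

There are at least $N!/|\cK|^N$ charge preserving permutations of $[N]$, and they preserve $B_\eps$. At most $C$ cells lie within distance $R$ of a given point. Hence a given point can be the position of particle $i$ in a configuration of $\Omega$ for at most $C$ indices $i$. So at most $C^N$ permutations send a given configuration into $\Omega$, and
\[
 \log\cZ_\eps\geq N\log N-CN+\log\int_\Omega B_\eps\,\dd V^{\otimes N}.
\]
By \eqref{eq:Fw}, $N-\sum_Sw(S)=\frac\beta2\sum_i|k_i|^2-\Lambda$. Also $2\log(1/\eps)-\log N=2L$. Inserting \eqref{eq:omega} gives the lower bound in \eqref{eq:uniform}.

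Finally, divide \eqref{eq:upper} by this lower bound and use $\Delta\leq CG$. This proves \eqref{eq:moment}.\qed

\section{Applications}\label{sec:appl}

\subsection{Positive temperature}

\begin{proof}[Proof of Theorem \ref{thm:euclid}]
By \eqref{eq:Fw} we have to maximize $\sum_{S\in P}w(S)$. For every $j$, the pair $u_j,v_j$ is a basis of $\mathbb Z^2$ and $m_ju_j+n_jv_j=(N_1,N_2)$. Every type is $xu_j+yv_j$ with integers $x,y$, at least one of which is positive.

\medskip\noindent\textbf{Case 1:} $\beta=\beta_{j+1}$ with $j<J$. Drop the index $j$, so that $\beta ab=1$. Let $\ell$ be the linear form that agrees with $w$ at $u$ and $v$. Then
\[
 (\ell-w)(xu+yv)=\frac ab\,\frac{x(x-1)}2+\frac ba\,\frac{y(y-1)}2-(x-1)(y-1).
\]
If $(x-1)(y-1)\leq0$, the three terms are nonnegative, and they vanish together only at $(1,0)$, $(0,1)$ and $(1,1)$. Otherwise $x,y\geq2$, and the first two terms add up to at least $\sqrt{x(x-1)y(y-1)}>(x-1)(y-1)$.

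Hence $\sum_Sw(S)\leq\ell(N_1,N_2)$, with equality exactly when all blocks have type $u$, $v$ or $u+v$. Such a partition has $m-q$, $n-q$ and $q$ blocks of these types, where $0\leq q\leq\min(m,n)$. The number $q$ increases strictly along a chain, and it can be lowered by one by splitting a block. So $\kappa=\min(m,n)$, and $\cN$ is given by $q=\min(m,n)$, which is shape $j+1$. Note that $q=0$ is shape $j$.

\medskip\noindent\textbf{Case 2:} $\beta_j<\beta<\beta_{j+1}$ with $j<J$. Shape $j$ is optimal at both endpoints, and each $F(P)$ is affine in $\beta$. So shape $j$ is optimal at $\beta$, and any other optimal $P$ has the same affine function. Evaluating at $0$ gives $|P|=m_j+n_j$. Since $P$ is optimal at $\beta_{j+1}$, it has shape $j$ by Case 1.

\medskip\noindent\textbf{Case 3:} $\beta>\beta_J$. Let $P^*$ have shape $J$, and write $\|P\|^2=\sum_{S\in P}Q(S)^2$. Suppose that $F(P)\geq F(P^*)$, that is,
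\begin{equation}\label{eq:compete}
 \frac{|P|-|P^*|}{\beta}\geq\frac{\|P\|^2-\|P^*\|^2}2.
\end{equation}
If $|P|\geq|P^*|$, this also holds at $\beta_J$, strictly unless $|P|=|P^*|$. Then Case 1 shows that $P$ has shape $J$. To exclude $|P|<|P^*|$, it suffices to prove $\|P\|\geq\|P^*\|$ for such $P$.

Drop the index $J-1$. By symmetry we may assume $m\leq n$. The recursion stops because $m=n$ or because $a\leq b$. If $m=n$, all blocks of $P^*$ have the same charge, and the claim follows from the Cauchy--Schwarz inequality.

If $a\leq b$, consider the linear form $\ell'(xu+yv)=x(a-b)^2+(y-x)b^2$. It agrees with $Q^2$ on the types $u+v$ and $v$ that occur in $P^*$. So it is enough to show $Q^2\geq\ell'$ on all types. We have
\begin{align*}
 (Q^2-\ell')(xu+yv)&=x(x-1)a^2+y(y-1)b^2-2x(y-1)ab\\
 &=\big(xa-(y-1)b\big)^2+(y-1)b^2-xa^2\\
 &=\big((x-1)a-(y-1)b\big)^2+(x-y)a^2+(y-1)(a-b)^2.
\end{align*}
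The first expression is nonnegative if $x(y-1)\leq0$. Otherwise $x\geq1$ and $y\geq2$. Then the second is nonnegative if $x<y$, and the third if $x\geq y$.

\medskip
Passing from shape $j$ to shape $j+1$ changes $F$ by $\min(m_j,n_j)(\beta a_jb_j-1)$, and $F=0$ on shape $0$. This gives \eqref{eq:euclid}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cascade}]
By \eqref{eq:uniform} and $\kappa<N$, it suffices to find the limit of $\Lambda/N$. We have $(m_j,n_j)/N\to(b_j,a_j)/(Z_1+Z_2)$ for $j=0$. If this holds for some $j$ with $a_j\neq b_j$, then for large $N$ the next step of the recursion is the Euclidean step, and the same holds for $j+1$. If $a_j=b_j$, the next step creates a neutral type and the recursion stops. This happens for some $j$ exactly when $Z_1/Z_2$ is rational.

In the irrational case, the Euclidean products $a_jb_j$ decrease strictly to $0$. The products also decrease in the recursion for finite $N$. Hence, for fixed $\beta$ and large $N$, all terms of \eqref{eq:euclid} beyond a fixed index vanish. In both cases we may pass to the limit term by term.
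\end{proof}

\subsection{Negative temperature}
Let $c(i,j)=k_ik_j$ with nonzero real $k_i$, and let $\beta<0$. List the absolute values of the positive vorticities as $k_1^+\geq\dots\geq k_{N_+}^+$, and those of the negative ones as $k_1^-\geq\dots\geq k_{N_-}^-$. Put
\[
 \phi_\pm(m)=|\beta|\sum_{i<j\leq m}k_i^\pm k_j^\pm-m+1,\qquad1\leq m\leq\max(N_\pm,1).
\]

\begin{proposition}\label{prop:negative}
We have $\Lambda=\max\phi_++\max\phi_-$. If $\phi_\pm$ has $q_\pm$ maximizers, the largest being $m_\pm$, then $\kappa=q_++q_--2$. Moreover $\mu_\eps\to\mu_P$, where $P$ joins the $m_+$ strongest positive vortices, joins the $m_-$ strongest negative vortices, and leaves the others as singletons.
\end{proposition}

\begin{proof}
Merging two blocks $S,S'$ changes $F$ by $|\beta|Q(S)Q(S')-1$. Let $S$ be a block of an optimal partition with $|S|\geq2$. Then $|\beta|k_i(Q(S)-k_i)\geq1$ for all $i\in S$. So each such $k_i$ has the sign of $Q(S)$, and $|\beta|Q(S)^2\geq4$. Merging two such blocks of the same sign would increase $F$, so there is at most one of each sign.

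Suppose that $i\in S$ and $j\notin S$ have the same sign and $|k_j|\geq|k_i|$. Then $\{j\}$ is a block, and $|\beta|k_jQ(S)>1$, so adding $j$ to $S$ would increase $F$. Thus $S$ consists of all vortices of its sign above some strength.

The optimal partitions therefore correspond bijectively to pairs of maximizers of $\phi_+$ and $\phi_-$. They form a product of two chains, with largest element $P$. Now apply Theorem \ref{thm:2}.
\end{proof}

\section{Relations to other optimization problems}\label{sec:other}

When $\beta c(i,j)\leq0$ for all $i,j$, Problem \ref{prob} is Cunningham's optimal attack problem for a weighted graph, which can be solved in polynomial time \cite{Cu}. Its first threshold is given by the fractional arboricity, which appears in \cite{AS}.

With charges of both signs the problem is NP-hard. Indeed, take integer charges with sum zero and $\beta>2$. A neutral block has $w=1$, and every other block has $w<0$. So $\max_P\sum_{S\in P}w(S)\geq2$ exactly when some nonempty proper subset is neutral, and deciding this is a form of the subset sum problem. A solution as explicit as Theorem \ref{thm:euclid} should therefore not be expected for arbitrary charges.

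\end{document}
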